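# Free-space spontaneous emission generates genuine multipartite entanglement from any excited state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any number $N\ge2$ of identical two-level atoms decaying into the free-space vacuum. For almost every planar or three-dimensional arrangement, we prove that every initial state other than the ground state is genuinely $N$-partite entangled at all sufficiently late times, however weak the interactions. Pair entanglement obeys a different, all-or-none law. Starting from the maximally mixed or fully inverted state, all pairs end up entangled if every multiply excited mode decays more than twice as fast as the slowest single-excitation mode. Otherwise no pair does. The second case occurs on an open set of geometries for every $N\ge4$, and the photon statistics tell the two cases apart.

***Introduction.—*** Entanglement among many particles is usually created by external control and then lost to the environment. Atoms radiating into a common vacuum can behave differently, because their decay is collective [1]. Two such atoms can become entangled after a delay [2]. For many atoms in the ideal Dicke limit, the cascade from full inversion remains separable [3]. In that limit, Hartmann recently proved that tilted product states develop pair entanglement at late times, leaving genuine multipartite entanglement open [4]. Other routes to many-atom entanglement add kinetic constraints [5] or engineered dissipation [6].

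For plain decay in free space, the reference result is that of Santos *et al.* [7]. Their simulations of up to ten atoms show a maximally mixed state evolving into one where all pairs are entangled. They concluded that this happens for any geometry and interaction strength, because single-excitation modes outlive the others. Witnesses based on the radiated field were later applied to these states [8]. To our knowledge, neither a proof for general $N$ nor a proof of genuine multipartite entanglement has been given.

In this work we establish genuine multipartite entanglement for all $N$, all excited initial states and almost all geometries. We also find the exact condition for all pairs to be entangled at late times. It can fail, so the pairwise claim of Ref. [7] is not true in general, whereas the multipartite statement holds even where it fails. All proofs are in the Supplemental Material (SM).

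***Collective spontaneous emission.—*** We use the model of Ref. [7] with the drive switched off:

$$\dot\rho=-K\rho-\rho K^\dagger+\sum_{j,m}\Gamma_{jm}\sigma_j^-\rho\,\sigma_m^+,\tag{1}$$

$$K=\frac\Gamma2\hat n+H(M),\qquad H(M)=\sum_{j\ne m}M_{jm}\sigma_j^+\sigma_m^-.$$

Here $\hat n$ counts excitations, $\Gamma_{jj}=\Gamma$, and $M_{jm}=\Gamma_{jm}/2+i\Delta_{jm}$ contains the dissipative and coherent couplings. Let $x=k|\mathbf r_j-\mathbf r_m|$, and let $\theta$ be the angle between $\mathbf r_j-\mathbf r_m$ and the common dipole axis $\hat z$. Then

$$M_{jm}=-\frac{3i\Gamma}{4}e^{ix}\left[\frac{\sin^2\theta}{x}+(1-3\cos^2\theta)\left(\frac{i}{x^2}-\frac1{x^3}\right)\right].\tag{2}$$

Everything below also holds in the scalar model, $M_{jm}=-i\Gamma e^{ix}/2x$. A *configuration* consists of $N$ distinct points, either in space or in the plane normal to $\hat z$.

Let $\Pi_n$ project on the sector with $n$ excitations, and set $\rho_n=\Pi_n\rho\Pi_n$ and $P_n=\mathrm{Tr}\rho_n$. A *mode* is a normalized eigenvector of $K$ in a sector. Its *rate* is twice the real part of its eigenvalue. The rates in sector $n$ average to $n\Gamma$, since $H(M)$ is traceless there. We call the smallest one $\gamma_n$, and define

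$$\gamma_*=\min_{n\ge2}\gamma_n .$$

A state is biseparable if it is a mixture of pure states that each factorize across some bipartition. Otherwise it has genuine multipartite entanglement (GME). Following the best separable approximation [9], we quantify GME by

$$w(\rho)=1-\max\{\mathrm{Tr}\,\sigma:\ 0\le\sigma\le\rho,\ \sigma\text{ biseparable}\}.$$

This is the smallest weight that GME states can carry in a decomposition of $\rho$.

***Two-atom case.—*** When $\rho$ commutes with $\hat n$, the concurrence [10] of a pair is

$$\mathcal C_{jm}=2\max\left\{0,\ |\langle\sigma_j^+\sigma_m^-\rangle|-\sqrt{p^{ee}_{jm}p^{gg}_{jm}}\right\},\tag{3}$$

where $p^{ee}_{jm}$ and $p^{gg}_{jm}$ are the probabilities that both atoms, or neither, are excited.

For two atoms starting from the maximally mixed state, $p^{ee}=e^{-2\Gamma t}/4$. The coherence decays at the subradiant rate $\Gamma-|\Gamma_{12}|$, so it eventually wins whenever $\Gamma_{12}\neq0$ [2]. However, it competes with the *square root* of $p^{ee}$. The relevant inequality is therefore $\gamma_2>2\gamma_1$, not $\gamma_2>\gamma_1$. Ref. [4] makes a related comparison of decay exponents in the Dicke limit. For two atoms the stronger inequality is automatic, but for many atoms it is not.

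***Many-atom case.—*** We call a configuration *generic* if it satisfies four conditions:

- **(G1)** The rates within each sector, counted with multiplicity, are distinct, and $\gamma_*\ne2\gamma_1$.
- **(G2)** No mode with $0<n<N$ factorizes across a bipartition.
- **(G3)** Every mode $\psi$ with $n\ge2$ satisfies $\sigma_j^-\sigma_m^-\psi\ne0$ for all $j\ne m$.
- **(G4)** The sums $\mathbf r_j+\mathbf r_m$, $j<m$, are distinct.

Theorem 3 below shows that almost every configuration is generic.

Since $\rho(t)$ tends to the ground state, its entanglement is carried by exponentially small terms. We magnify these terms with a local filter [11] whose strength grows in time:

$$F_t=\bigotimes_j\left(|g\rangle\langle g|+e^{\mu t/2}|e\rangle\langle e|\right).$$

It multiplies $P_n$ by $e^{\mu nt}$. A suitable $\mu$ singles out one sector, in which one mode dominates.

**Theorem 1.** *Let the configuration be generic, and let $\rho(0)$ be any state other than the ground state. There exist $\mu>0$ and a mode $\psi$, with rate $\gamma$ and $0<n<N$ excitations, such that as $t\to\infty$*

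$$\frac{F_t\rho(t)F_t}{\mathrm{Tr}[F_t\rho(t)F_t]}\to|\psi\rangle\langle\psi|,\qquad w(\rho(t))\ge[1-o(1)]P_n(t),\tag{4}$$

*where $P_n(t)\sim Ae^{-\gamma t}$ with $A>0$. In particular, after a finite time $\rho(t)$ has GME and keeps it forever. If $P_N(0)>0$, then $\psi$ has the smallest rate per excitation among all excited modes.*

The filter is only a tool of the proof. It cannot create GME, so the conclusion concerns the unconditioned state. No assumption is made that single-excitation modes are the longest lived, a property known to fail in waveguides [12]. When $P_N(0)>0$, the late-time GME also survives sufficiently weak local dephasing (SM, Sec. II).

**Theorem 2.** *Let the configuration be generic, and let $\rho(0)$ commute with $\hat n$ and have $P_N(0)>0$. This includes the maximally mixed and fully inverted states.*

*(i) If $\gamma_*>2\gamma_1$, all pairs are entangled at all late times. With $c_j\neq0$ the amplitudes of the slowest single-excitation mode,*

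$$\mathcal C_{jm}\sim2|c_jc_m|P_1(t),\qquad w(\rho(t))\sim1-P_0(t)\sim P_1(t)\sim Ae^{-\gamma_1t}.\tag{5}$$

*(ii) If $\gamma_*<2\gamma_1$, then $\mathcal C_{jm}=0$ for every pair at all late times.*

In case (i), asymptotically the whole excited population is genuinely $N$-partite entangled. This extends to the exact state what is known for mixtures of the ground state and a W state [7,13]. In case (ii), the state has GME although all its two-atom marginals are separable. Such states are known to exist [14], and here spontaneous emission produces them unaided.

***Disordered clouds.—*** Conditions (G1)–(G3) concern exponentially many eigenvectors of a non-Hermitian operator, controlled by at most $3N$ coordinates. Because the atoms are identical, no on-site disorder is available to lift degeneracies. We first establish the conditions for freely chosen couplings. We then transfer them to physical positions through the oscillating phase of the far field.

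**Theorem 3.** *For every $N\ge2$, in the plane and in space, the generic configurations contain an open set of full Lebesgue measure. Case (i) of Theorem 2 holds on a nonempty open set for every $N$. Case (ii) never occurs for $N\le3$, and holds on a nonempty open set for every $N\ge4$.*

Theorem 1 thus applies with probability one to any cloud whose positions have a joint probability density, at any optical depth. It also applies to any chain or lattice with arbitrarily small disorder of this kind. Some exceptional set is unavoidable: an exact equilateral triangle can be biseparable at all late times (SM, Sec. VI).

The example behind case (ii) consists of two close pairs arranged as a T. By symmetry, the singlet of the first pair decouples exactly. The singlet of the second pair hybridizes with the bright state of the first, which shortens its lifetime. This loss channel closes when the first pair holds its own singlet, so the two excitations decay more slowly together than apart.

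***Signature in the scattered light.—*** For the field $E^+\propto\sum_je^{-ik\mathbf u\cdot\mathbf r_j}\sigma_j^-$ radiated along $\mathbf u$, let

$$g^{(2)}(t,t)=\frac{\langle E^-E^-E^+E^+\rangle}{\langle E^-E^+\rangle^2}.$$

Under the hypotheses of Theorem 2, for almost every direction $\mathbf u$,

$$\lim_{t\to\infty}\frac1t\ln g^{(2)}(t,t)=2\min(\gamma_1,\gamma_*)-\gamma_*.\tag{6}$$

Hence $g^{(2)}\to0$ in case (i), and $g^{(2)}\to\infty$ in case (ii). The late-time antibunching reported in Ref. [7] is equivalent to entanglement of all pairs. It is not necessary for GME.

***Conclusion.—*** In almost every geometry, free-space decay turns any excited state into a genuinely multipartite entangled one. Whether this entanglement is visible in pairs is decided by comparing $\gamma_*$ with $2\gamma_1$.

These results are asymptotic in time at fixed $N$, for motionless atoms in a zero-temperature Markovian vacuum. The onset time depends on the configuration and the initial state, and we give no bound on it, or on $A$, that is uniform in $N$. Exactly collinear or periodic arrays have measure zero, so for them (G1)–(G4) must be checked individually.

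---

## Supplemental Material

Throughout, $c$ and $C$ denote positive constants that do not depend on time. In Secs. I–III the configuration is generic, and $\psi_n$ is the slowest mode of sector $n$.

### I. The excitation cascade

For distinct points $\mathbf s_l$, the functions $e^{-ik\mathbf u\cdot\mathbf s_l}$ are linearly independent on the unit sphere. To see this, choose orthonormal $\mathbf e,\mathbf e'$ with the numbers $\mathbf e\cdot\mathbf s_l$ distinct. A linear relation continues analytically to $\mathbf u=i\mathbf e\sinh\tau+\mathbf e'\cosh\tau$, where its terms have distinct growth rates as $\tau\to\infty$.

Now $\Gamma_{jm}=\Gamma\int d\mathbf u\,D(\mathbf u)e^{ik\mathbf u\cdot(\mathbf r_j-\mathbf r_m)}$, with $D=3(1-u_z^2)/8\pi$, or $D=1/4\pi$ in the scalar model. The matrix $(\Gamma_{jm})$ therefore has a smallest eigenvalue $\eta>0$. Thus $K+K^\dagger\ge\eta\hat n$, and $\gamma_n>0$ for $n\ge1$.

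Write $\mathcal J$ for the last term of Eq. (1). Whatever the coherences between sectors,

$$\rho_n(t)=e^{-Kt}\rho_n(0)e^{-K^\dagger t}+\int_0^t e^{-K(t-s)}\mathcal J[\rho_{n+1}(s)]e^{-K^\dagger(t-s)}ds.\tag{S1}$$

By (G1), $K$ is diagonalizable, so downward induction on $n$ gives

$$P_n(t)\le C(1+t)^N\exp\left(-t\min_{q\ge n}\gamma_q\right).\tag{S2}$$

Moreover, $\mathcal J[\Pi_{n+1}]\ge\eta\sum_j\sigma_j^-\Pi_{n+1}\sigma_j^+=\eta(N-n)\Pi_n$. If $P_N(0)>0$, the same induction shows that each $\rho_n(t)$ is positive definite on its sector for $t>0$. Restarting Eq. (S1) at a time $t_0>0$, where $\rho_n(t_0)\ge c|\psi_n\rangle\langle\psi_n|$, gives

$$\rho_n(t)\ge c\,e^{-\gamma_nt}|\psi_n\rangle\langle\psi_n|\qquad(t\ge t_0).\tag{S3}$$

For any initial state, define $\xi_n=\sup\{\xi:P_n(t)=O(e^{-\xi t})\}$, with $\xi_{N+1}=\infty$. Since $\dot P_n\ge-CP_n$, the exponent $\xi_n$ is finite unless $P_n$ vanishes identically.

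**Lemma 1.** *If $\xi_n<\xi_{n+1}$, then $\rho_n(t)=Ae^{-\xi_nt}[|\psi\rangle\langle\psi|+o(1)]$, with $A>0$ and $\psi$ a mode of rate $\xi_n$. If also $P_N(0)>0$, then $\psi=\psi_n$.*

*Proof.* Let $\phi_a$ be the basis dual to the modes of sector $n$, whose rates we call $\gamma^{(a)}$. Set $x_{ab}=\langle\phi_a|\rho_n|\phi_b\rangle$. Then $P_n$ lies between two positive multiples of $\sum_ax_{aa}$, and

$$\dot x_{aa}=-\gamma^{(a)}x_{aa}+f_a,\qquad0\le f_a\le CP_{n+1}.$$

Choose $\xi'\in(\xi_n,\xi_{n+1})$ different from all the rates. If $\gamma^{(a)}>\xi'$, then $x_{aa}=O(e^{-\xi't})$. If $\gamma^{(a)}<\xi'$, then $e^{\gamma^{(a)}t}x_{aa}$ is nondecreasing and bounded, so it either has a positive limit or vanishes identically.

At least one limit is positive, because $P_n$ is not $O(e^{-\xi't})$. By (G1), the slowest mode with a positive limit dominates all other diagonal terms. It also dominates the off-diagonal terms, since $|x_{ab}|^2\le x_{aa}x_{bb}$. The last claim follows from Eq. (S3). ∎

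### II. Proof of Theorem 1

*Choice of sector.* Some $\xi_q$ with $q\ge1$ is finite. Let $n$ be the largest minimizer of $\xi_q/q$ over $1\le q\le N$.

We claim that $n<N$. If $P_N(0)=0$, then $\xi_N=\infty$. Otherwise $\xi_N=N\Gamma$, while Eq. (S3) gives $\xi_{N-1}\le\gamma_{N-1}<(N-1)\Gamma$. The strict inequality holds because that sector has $N\ge2$ distinct rates with mean $(N-1)\Gamma$.

Since $\xi_{n+1}>(n+1)\xi_n/n\ge\xi_n$, Lemma 1 applies and provides $\psi$. If $P_N(0)>0$, then $\gamma_n/n=\xi_n/n\le\xi_q/q\le\gamma_q/q$ for all $q\ge1$, as stated.

*Filtering.* Take $\mu=\xi_n/n+\epsilon$ with $\epsilon>0$ small. Then

$$\mu q-\xi_q<\mu n-\xi_n\qquad(q\ne n).\tag{S4}$$

For $q<n$, including $q=0$, the left side is at most $\epsilon q$ and the right side is $\epsilon n$. For $q>n$, the inequality holds for small $\epsilon$ because $\xi_q/q>\xi_n/n$.

Therefore $Z=\mathrm{Tr}[F_t\rho F_t]=\sum_qe^{\mu qt}P_q\sim e^{\mu nt}P_n$. By Lemma 1, the infidelity $\delta(t)=1-\langle\psi|F_t\rho F_t|\psi\rangle/Z$ tends to zero. This is the first part of Eq. (4).

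*Entangled weight.* We use the fidelity witness [15]. By (G2) and compactness, the largest squared overlap $f$ of $\psi$ with a biseparable pure state is less than one. If $\sigma\le\rho$ is biseparable, so is $\tilde\sigma=F_t\sigma F_t/Z$, and

$$(1-f)\,\mathrm{Tr}\,\tilde\sigma\le\mathrm{Tr}[(1-|\psi\rangle\langle\psi|)\tilde\sigma]\le\delta(t).$$

Hence $\mathrm{Tr}[\Pi_n\sigma]\le e^{-\mu nt}Z\delta/(1-f)=o(P_n)$, uniformly in $\sigma$. Since $\mathrm{Tr}(\rho-\sigma)\ge P_n-\mathrm{Tr}[\Pi_n\sigma]$, the bound on $w$ follows. ∎

*Weak dephasing.* Add $\kappa\sum_j(\sigma_j^z\rho\sigma_j^z-\rho)$ to Eq. (1), and let $P_N(0)>0$. The blocks $\rho_q$ remain positive definite for $t>0$.

At $\kappa=0$, (G1) makes $-\gamma_q$ a simple, strictly leading eigenvalue of the generator within block $q$. For small $\kappa$ it remains so, with a real value $-\gamma_q(\kappa)$ and a unit-trace eigenmatrix $\tau_q(\kappa)$ close to $|\psi_q\rangle\langle\psi_q|$. Its spectral projector is a limit of positive maps, so it does not annihilate a positive definite block.

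By Eq. (S4) and $\xi_q\le\gamma_q$, the inequalities $\mu q-\gamma_q(\kappa)<\mu n-\gamma_n(\kappa)$ hold at $\kappa=0$, and hence for small $\kappa$. The cascade equation then gives $\rho_n\sim Ae^{-\gamma_n(\kappa)t}\tau_n(\kappa)$ with $A>0$, and the filtered state tends to $\tau_n(\kappa)$. For small $\kappa$ its fidelity with $\psi_n$ exceeds $f$, so $\rho(t)$ has GME at all late times.

### III. Pair concurrence and photon correlations

Under the hypotheses of Theorem 2, $p^{gg}_{jm}\to1$. For every pair, Eqs. (S2) and (S3) together with (G3) give

$$c\,e^{-\gamma_*t}\le p^{ee}_{jm}\le C(1+t)^Ne^{-\gamma_*t}.\tag{S5}$$

*Case (i).* Lemma 1 applies with $n=1$, so $|\langle\sigma_j^+\sigma_m^-\rangle|\sim|c_jc_m|P_1$. All $c_j$ are nonzero by (G2). By Eq. (S5), $\sqrt{p^{ee}_{jm}}=o(P_1)$, and Eq. (3) gives the stated concurrence.

For the weight, we adapt the argument of Gühne and Seevinck [16]. Let $\varphi$ be an unnormalized vector that factorizes across a cut separating atoms $j$ and $m$. Its amplitudes with zero, one and two excitations obey $\varphi_j\varphi_m=\varphi_0\varphi_{jm}$. Write $\Pi_1\varphi=\beta\psi_1+\varphi_\perp$ with $\varphi_\perp\perp\psi_1$. Since $\min_j|c_j|>0$, this identity implies

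$$\|\Pi_1\varphi\|^2\le C\left(|\varphi_0|\,\|\Pi_2\varphi\|+\|\varphi_\perp\|^2\right).$$

Sum over the vectors composing a biseparable $\sigma\le\rho$, and apply the Cauchy–Schwarz inequality:

$$\mathrm{Tr}[\Pi_1\sigma]\le C\left(\sqrt{P_2}+P_1-\langle\psi_1|\rho|\psi_1\rangle\right)=o(P_1).$$

So $w\ge[1-o(1)]P_1$. Conversely, $\rho\ge P_0\Pi_0$ gives $w\le1-P_0\sim P_1$.

*Case (ii).* We have

$$|\langle\sigma_j^+\sigma_m^-\rangle|\le1-P_0\le C(1+t)^Ne^{-\min(\gamma_1,\gamma_*)t}=o(e^{-\gamma_*t/2}).$$

By Eqs. (3) and (S5), every concurrence eventually vanishes. ∎

*Proof of Eq. (6).* The vectors $E^+\psi_1$ and $(E^+)^2\psi_n$, for $n\ge2$, are analytic in $\mathbf u$. By (G3), (G4) and the linear independence of Sec. I, none vanishes identically. They are therefore all nonzero for almost every $\mathbf u$.

Eqs. (S2) and (S3) then show that $\langle E^-E^-E^+E^+\rangle$ decays with exponent $\gamma_*$, and $\langle E^-E^+\rangle$ with exponent $\min(\gamma_1,\gamma_*)$. ∎

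### IV. Eigenvectors for arbitrary couplings

In this section $M$ is any complex symmetric matrix with zero diagonal.

**Lemma 2.** *There is a nonzero homogeneous polynomial $Q$ in the entries $M_{jm}$, $j<m$, such that $Q(M)\neq0$ implies:*

- *(A) $H(M)$ has simple spectrum in each sector;*
- *(B) its eigenvectors satisfy (G2);*
- *(C) its eigenvectors satisfy (G3);*
- *(D) no eigenvalue in sector 2 is twice an eigenvalue in sector 1.*

*Proof.* For a given sector, cut or pair, the matrices violating one of these properties form an algebraic set invariant under scaling. For (A) and (D), it is given by a discriminant or a resultant.

For (B) and (C), consider the pairs $(M,[\psi])$ with $\psi\wedge H(M)\psi=0$, where $\psi$ is a product across the cut or satisfies $\sigma_j^-\sigma_m^-\psi=0$. They form an algebraic set. Its projection along the projective variable $[\psi]$ is algebraic, by the main theorem of elimination theory.

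A proper algebraic cone lies in the zero set of a nonzero homogeneous polynomial, and we take $Q$ to be the product of these polynomials. It thus suffices to find one matrix outside each set.

**(A)** Group the atoms into dimers $i=1,\dots,\lfloor N/2\rfloor$ with internal couplings $J_i=10^i$. Leave a spare atom, if any, uncoupled. Each dimer has states $|\pm\rangle=(|eg\rangle\pm|ge\rangle)/\sqrt2$ of energy $\pm J_i$. It also has a zero-energy doublet $\{|gg\rangle,|ee\rangle\}$, which we treat as a pseudospin.

The total energy $\sum_is_iJ_i$ determines all $s_i\in\{0,\pm1\}$. In a fixed sector, parity then determines the state of the spare atom. Each degenerate level is therefore a subspace of fixed magnetization of the pseudospins in $\mathcal Z=\{i:s_i=0\}$.

Let $S_{i\pm}=(\sigma^-_{i1}\pm\sigma^-_{i2})/\sqrt2$, and add the real hopping term $\epsilon V$, where

$$V=\sum_{i<l}\sqrt{b_l(J_l-J_i)}\left(S_{i+}^\dagger S_{l-}+\text{h.c.}\right)$$

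and the $b_l>0$ are rationally independent. Each term flips the excitation parity of two dimers. So $V$ vanishes at first order in degenerate perturbation theory [17], and at second order both steps involve the same pair $(i,l)$.

If at most one of $i,l$ lies in $\mathcal Z$, the contribution is a constant. Indeed, it conserves the excitation number and commutes with flipping all atoms.

If both lie in $\mathcal Z$, the operator in parentheses annihilates $|gg,gg\rangle$ and $|ee,ee\rangle$. It sends $|ee,gg\rangle$ to $|+,-\rangle$ and $|gg,ee\rangle$ to $-|+,-\rangle$, a state of energy $J_i-J_l$. The second-order operator is thus

$$H_{\rm eff}=\text{const}-\sum_{l\in\mathcal Z}b_lX_l,\qquad X_l=\sum_{i\in\mathcal Z,\ i<l}\mathrm{SWAP}_{il}.$$

The $X_l$ are the Jucys–Murphy operators. Up to a constant, $X_l$ is the increase of the squared total pseudospin when pseudospin $l$ is added to the preceding ones. These operators commute and have integer eigenvalues. Together with the magnetization, their eigenvalues uniquely label the basis obtained by adding the spins one at a time.

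Rational independence of the $b_l$ makes the spectrum of $H_{\rm eff}$ simple. Hence (A) holds for small $\epsilon\neq0$, with a real matrix $M$.

**(B)** Fix a cut $X|Y$ and write $H=H_X+H_Y+H_{XY}$. Using (A), choose $H_X$ and $H_Y$ with simple spectrum in each sector.

A product eigenvector $\psi_X\otimes\psi_Y$ in sector $n$ has a definite excitation number on each side, and $H_{XY}$ changes these numbers. The eigenvalue equation therefore splits: $\psi_X$ and $\psi_Y$ are eigenvectors of $H_X$ and $H_Y$, and $H_{XY}(\psi_X\otimes\psi_Y)=0$.

There are finitely many candidates, and each imposes a linear condition on the couplings across the cut. This condition is trivial only if $\sigma_j^+\sigma_m^-+\sigma_j^-\sigma_m^+$ annihilates the candidate for all $j\in X$ and $m\in Y$. All atoms would then have equal occupations, forcing $n=0$ or $n=N$. Finitely many proper subspaces cannot cover the space of couplings, which proves (B).

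**(C)** Fix $j,m$ and $n\ge2$. Give the other atoms a real hopping Hamiltonian $H'$ satisfying (A). Choose $W=\sum_{l\ne j,m}v_l\sigma_l^-$ with real $v_l$ such that, for each eigenvector $\chi$ of $H'$ in each sector:

- $W\chi\ne0$ if $\chi$ has at least one excitation;
- $W^2\chi\ne0$ if it has at least two.

This is possible because it only requires finitely many nonzero polynomials in the $v_l$ not to vanish. Set

$$H=H'+J(\sigma_j^+\sigma_m^-+\text{h.c.})+\sigma_j^+W+\sigma_j^-W^\dagger .$$

Suppose that, along a sequence $J\to\infty$, there is a normalized eigenvector $|gg\rangle\alpha+|eg\rangle\beta+|ge\rangle\zeta$ in sector $n$, with eigenvalue $E$. Then

$$(E-H')\alpha=W^\dagger\beta,\quad(E-H')\beta=J\zeta+W\alpha,\quad(E-H')\zeta=J\beta,\quad W\zeta=0.$$

Along a subsequence, the vectors converge and one of $E$, $E-J$, $E+J$ converges.

- If $E$ converges, then $\beta,\zeta=O(1/J)$, and $\alpha$ tends to an eigenvector $\chi$ of $H'$ with $n\ge2$ excitations. Since $J\zeta\to-W\chi$, we get $W^2\chi=0$.
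- If $E\mp J$ converges, then $\alpha\to0$, $\beta\mp\zeta\to0$, and $(E\mp J-H')(\beta\pm\zeta)=W\alpha\to0$. So $\zeta$ tends to an eigenvector $\chi$ with $n-1\ge1$ excitations, and $W\chi=0$.

Both contradict the choice of $W$, so (C) holds for large $J$.

**(D)** Take uncoupled dimers with $J_i=10^i$. For odd $N$, let three of the atoms instead form a triangle with unit couplings.

The sector-1 eigenvalues are $\pm J_i$, together with $2$ and $-1$ for odd $N$. The sector-2 eigenvalues are among $0$ and $\pm J_i\pm J_l$ with $i\ne l$, together with $2$, $-1$, $2\pm J_i$ and $-1\pm J_i$ for odd $N$. None of these is twice a sector-1 eigenvalue. ∎

### V. From couplings to atomic positions

We now prove the first statement of Theorem 3. Let $K_n$ be the matrix of $K$ in sector $n$, with eigenvalues $\lambda_a$. The matrix $\mathcal K_n=K_n\otimes1+1\otimes\bar K_n$ has eigenvalues $\lambda_a+\bar\lambda_b$, which include the rates.

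Let $D_n$ be the discriminant of its characteristic polynomial. For $n\ge2$, let $R_n$ be the resultant of the characteristic polynomials of $\mathcal K_n$ and $2\mathcal K_1$. Conditions (G1)–(G3) hold wherever

$$\Phi=Q\,R_2\prod_nD_n\neq0\qquad\text{and}\qquad R_n\ne0\quad(n\ge3).$$

These quantities are polynomials in $M$ and $\bar M$. They are therefore real-analytic on the configuration space, which is connected in two and three dimensions. Each has a closed zero set of measure zero, provided it is nonzero at one configuration.

For $n\ge3$, $R_n\ne0$ at $M=0$, and hence for widely separated atoms. Condition (G4) excludes only finitely many proper linear subspaces. It remains to treat $\Phi$. This function is homogeneous under positive scaling of $M$, because the term $\Gamma\hat n/2$ cancels from it.

Choose planar points $\mathbf x_j$ whose distances $\ell_{jm}$ are rationally independent. Almost every choice works. Indeed, a nontrivial integer combination of the distances is analytic, and it is not identically zero because it fails to be differentiable where two atoms in one of its terms meet.

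Consider the torus $\mathbb T=\{M:|M_{jm}|=1/\ell_{jm}\}$. Distinct monomials are distinct Fourier modes on $\mathbb T$, so $Q(M^0)\ne0$ for some $M^0\in\mathbb T$. Let $\nu_a$ denote the eigenvalues of $H(M^0)$.

Along the circle $e^{i\vartheta}M^0\subset\mathbb T$, $Q$ stays nonzero. The remaining factors of $\Phi$ have the form $e^{i\vartheta}p+e^{-i\vartheta}\bar q$, with

$$(p,q)=(\nu_a-\nu_c,\ \nu_b-\nu_d)\qquad\text{or}\qquad(p,q)=(\nu_a-2\nu_c,\ \nu_b-2\nu_d).$$

By (A) and (D), $p$ and $q$ never both vanish. Each factor therefore vanishes at finitely many angles, and $\Phi(M^1)\ne0$ for some $M^1\in\mathbb T$.

Finally, place the atoms at $L\mathbf x_j$. With $h=3/4$, or $h=1/2$ in the scalar model,

$$\frac{kL}{h\Gamma}M_{jm}=-\frac{i\,e^{ikL\ell_{jm}}}{\ell_{jm}}+O(1/L).$$

By Kronecker's theorem, a linear flow with rationally independent frequencies is dense on the torus. The right side therefore converges to $M^1$ along some sequence $L\to\infty$. Homogeneity and continuity give $\Phi\ne0$ at these planar configurations for large $L$. ∎

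### VI. Explicit geometries

We complete the proof of Theorem 3. Rates are continuous in the positions, so strict inequalities between them persist on open sets. One planar example of each case is thus enough.

In the plane, the coupling is a function $M(r)$ of distance only. An isolated pair has a singlet of rate $\gamma_s(r)=\Gamma-2\,\mathrm{Re}\,M(r)$, which is increasing and of order $(kr)^2\Gamma$ for small $r$. As $r\to0$, $\mathrm{Re}\,M\to\Gamma/2$, while $\mathrm{Im}\,M$ diverges with a fixed sign.

*All pairs entangled.* Take one pair with $\gamma_s<\Gamma$, and move the other atoms far from it and from each other. In this limit $\gamma_1=\gamma_s$ and $\gamma_*\ge\gamma_s+\Gamma>2\gamma_1$.

For $N\le3$, every generic configuration is in case (i). Indeed, $\gamma_1<\Gamma$ and $\gamma_N=N\Gamma$. For $N=3$, flipping all atoms gives $\gamma_2=\gamma_1+\Gamma>2\gamma_1$.

*No pair entangled.* Place atoms 1 and 2 at $(\pm r/2,0)$, and atoms 3 and 4 at $(0,y)$ and $(0,y+r')$. Write $s$ and $t$ for the singlet and the symmetric single-excitation state of a pair.

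Atoms 3 and 4 couple only to $\sigma_1^\pm+\sigma_2^\pm$, which annihilate $s_{12}$. Hence $s_{12}\otimes|gg\rangle$ and $s_{12}\otimes s_{34}$ are exact modes, with rates $\gamma_s(r)$ and $\gamma_s(r)+\gamma_s(r')$.

First set $r'=r$. On the remaining single-excitation states $t_{12},t_{34},s_{34}$, the operator $H(M)$ is

$$\begin{pmatrix}M_0&u&v\\u&M_0&0\\v&0&-M_0\end{pmatrix},$$

where $M_0=M(r)$, $u=M_{13}+M_{14}$ and $v=M_{13}-M_{14}$. As $r\to0$ at fixed $y$, we have $u\to2M(y)$ and $v=-rM'(y)+O(r^2)$.

Diagonalize the upper $2\times2$ block and apply Gershgorin's theorem. Two eigenvalues are $M_0\pm u+O(r)$, and their rates tend to $2\Gamma\pm4\,\mathrm{Re}\,M(y)>0$. The third is $-M_0+\delta$, with $\delta=O(r)$. The characteristic equation gives

$$\delta=\frac{v^2(\delta-2M_0)}{(\delta-2M_0)^2-u^2}=-\frac{v^2}{2M_0}[1+o(1)],$$

so that

$$\mathrm{Re}\,\delta=-\frac{r^2}{2\,\mathrm{Im}\,M_0}\left\{\mathrm{Im}[M'(y)^2]+o(1)\right\}.$$

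At large $y$, $M'(y)^2\sim h^2\Gamma^2e^{2iky}/y^2$, whose imaginary part takes both signs. Fix $y$ so that $\mathrm{Re}\,\delta>0$ for all small $r$. For such $r$, all three rates strictly exceed $\gamma_s(r)$.

Now decrease $r'$ slightly below $r$. These strict inequalities persist, so $\gamma_1=\gamma_s(r)$, whereas

$$\gamma_*\le\gamma_s(r)+\gamma_s(r')<2\gamma_1 .$$

Adding atoms far from this cluster and from each other preserves $\gamma_*<2\gamma_1$, since $\gamma_s(r)<\Gamma$. This proves Theorem 3 for every $N\ge4$. ∎

*An exceptional configuration.* Take a planar equilateral triangle with $\Gamma_{12}>0$, initially maximally mixed. By permutation symmetry, $\rho_n=B_n\Pi_n+(A_n-B_n)\Pi_n^\perp$ for $n=1,2$, where $\Pi_n^\perp$ projects on the complement of the symmetric state in sector $n$.

The rates are $n\Gamma-\Gamma_{12}$ on this complement and $n\Gamma+2\Gamma_{12}$ on the symmetric state. The feeding from sector $n+1$ decays faster than $e^{-(n\Gamma-\Gamma_{12})t}$. So Eq. (S1) gives $A_n>B_n$ at late times.

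Now $\Pi_n^\perp$ equals $2/3$ times the sum of the three pair-singlet projectors, with the third atom in $|g\rangle$ for $n=1$ and in $|e\rangle$ for $n=2$. The state is therefore biseparable at all late times, and "almost every" cannot be replaced by "every".
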